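\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand\R{{\mathbf R}}
\renewcommand\P{{\mathbf P}}
\newcommand\E{{\mathbf E}}
\newcommand\one{{\mathbf 1}}
\newcommand\tr{\operatorname{tr}}
\newcommand\dist{\operatorname{dist}}
\newcommand\Var{\operatorname{Var}}
\newcommand\row{{\mathbf r}}
\newcommand\Bx{{\mathbf x}}
\newcommand\Bz{{\mathbf z}}
\newcommand\Bv{{\mathbf v}}
\newcommand\Bw{{\mathbf w}}
\newcommand\Bu{{\mathbf u}}
\newcommand\Bg{{\mathbf g}}
\newcommand\Be{{\mathbf e}}
\newcommand\CA{{\mathcal A}}
\newcommand\CG{{\mathcal G}}
\newcommand\CH{{\mathcal H}}
\newcommand\eps{\varepsilon}
\newcommand\ii{{\mathrm i}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal concentration of distances]{Optimal concentration of distances in Wigner matrices}
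\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d$ be the distance from a row of a subgaussian $N\times N$ Wigner matrix to the span of $N-m$ other rows. We show that $d-\sqrt m$ has a subgaussian tail, uniformly in $1\le m\le N$, just as for matrices with independent entries. This gives the optimal form of a theorem of Nguyen. We also find the limit law of $d$, which for bounded $m$ differs from that of the independent model.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=(a_{ij})$ be a real symmetric $N\times N$ matrix whose entries $a_{ij}$, $i\le j$, are independent, and whose off-diagonal entries have mean zero and variance one. We work under one of two hypotheses, each imposed on all entries:
\begin{itemize}
\item[(G)] $\E\exp(a_{ij}^2/K^2)\le 2$ for some $K\ge2$, in which case we set $\Lambda=K^2\log K$;
\item[(F)] $\E a_{ij}^4\le\mu$, in which case we set $\Lambda=1$.
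\end{itemize}
The positive constants $c,C$ are absolute under (G), and depend only on $\mu$ under (F).

Write $\row_1,\dots,\row_N$ for the rows of $A$. For $0\le n\le N-1$ put
$$H=\operatorname{span}(\row_2,\dots,\row_{n+1}),\qquad m=N-n,\qquad d=\dist(\row_1,H).$$
For a subspace that is independent of the vector, such distances are described by the following known result (see \cite{RV}, and \cite{JLPY} for the dependence on $K$).

\begin{theorem}\label{thm:indep}
Let $\Bx$ have independent coordinates of mean zero and variance one, and let $\Pi$ be a deterministic orthogonal projection of rank $q$. Then $\P(|\|\Pi\Bx\|_2-\sqrt q|\ge t)$ is at most $2\exp(-ct^2/\Lambda)$ if the coordinates satisfy (G), and at most $C/t^2$ if they satisfy (F).
\end{theorem}

In a symmetric matrix $\row_1$ and $H$ share $n$ entries. Nguyen \cite{Ng} asked whether Theorem \ref{thm:indep} survives this dependence, and obtained a partial answer.

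\begin{theorem}[{\cite[Theorem 1.2]{Ng}}]\label{thm:Ng}
Suppose that the $a_{ij}$, $i\le j$, are iid copies of a subgaussian variable of mean zero and variance one. There is $\kappa>0$, depending on the subgaussian parameter, such that for $m\ge\log^{1/\kappa}N$,
$$\P(|d-\sqrt m|\ge t)=O\big(N^{-\omega(1)}+N\exp(-\kappa t)\big).$$
\end{theorem}

This bound is informative only when $t$ is at least of order $\log N$, and it excludes the distance to a hyperplane. We are not aware of a later improvement. We show that Theorem \ref{thm:indep} holds for Wigner matrices with no loss.

\begin{theorem}[Main result]\label{thm:main}
Let $1\le m\le N$ and $t>0$. Under (G),
$$\P(|d-\sqrt m|\ge t)\le 2\exp\Big(-\frac{ct^2}{K^2\log K}\Big).$$
Under (F), $\P(|d-\sqrt m|\ge t)\le C/t^2$.
\end{theorem}

The first bound is optimal up to the value of $c$. For Gaussian entries $d^2$ dominates a $\chi^2_{m-1}$ variable, so the exponent $t^2$ cannot be improved. For the dependence on $K$, take, as in \cite{JLPY}, symmetric entries with $a_{ij}^2=\lambda$ with probability $1/\lambda$ and $a_{ij}=0$ otherwise, where $\lambda$ is large. Then $K^2=\lambda/\log(1+\lambda)$, so $\Lambda\asymp\lambda$. If $m\ge N/2$ and $t=\sqrt m$, the event $\row_1=0$ already has probability at least $\exp(-4t^2/\lambda)$. The fourth moment in (F) is also necessary: for $n=0$ and iid entries, $d-\sqrt N$ is tight only if $\E a_{12}^4<\infty$.

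We deduce Theorem \ref{thm:main} from a stronger statement, which says that the dependence changes the \emph{square} of the distance by a bounded amount. Let $\Bx=(a_{12},\dots,a_{1N})^T$, and let $P$ be the $n\times(N-1)$ matrix with rows $\row_2,\dots,\row_{n+1}$ and the first column deleted. Let $\Pi$ be the orthogonal projection onto an $(m-1)$-dimensional subspace of $\ker P$, chosen as a measurable function of $P$. Note that $\Pi$ is independent of $\Bx$.

\begin{theorem}[Decoupling]\label{thm:dec}
The difference $\Delta=d^2-\|\Pi\Bx\|_2^2$ is non-negative. For all $1\le m\le N$ and $t>0$, the probability $\P(\Delta\ge t)$ is at most $2\exp(-ct/\Lambda)$ under (G), and at most $C/t$ under (F).
\end{theorem}

Our estimates are precise enough to identify the fluctuations.

\begin{theorem}[Limit laws]\label{thm:limit}
Let the $a_{ij}$, $i\le j$, be iid copies of a fixed variable $\xi$ of mean zero and variance one, and let $N\to\infty$.
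\begin{enumerate}[(i)]
\item If $\mu_4=\E\xi^4<\infty$, $m\to\infty$ and $m/N\to\rho\in[0,1]$, then $(d^2-m)/\sqrt m$ converges in distribution to a centered Gaussian of variance $2+(\mu_4-3)\rho$.
\item If $\xi$ is subgaussian and $m$ is fixed, then $d^2$ converges in distribution to the product of a $\chi^2_{2m+1}$ variable and an independent $\mathrm{Beta}(m/2,m/2)$ variable.
\end{enumerate}
\end{theorem}

The statistic in (i) is the one simulated in \cite[Figure 1]{Ng}. The limit in (ii) has mean $m+1/2$, whereas for a matrix of independent standard Gaussians $d^2$ is exactly $\chi^2_m$. So the symmetry does affect the limit law, although it does not affect the tail bound.

Let us describe the proof. In \cite{Ng}, the quantity $d^2$ is split into an independent part and an error term. The latter is controlled through $\|(PP^T)^{-1}\|_2$ and $\sum_i((PP^T)^{-1}P)_{ii}$. We borrow this splitting, together with the observation that the sum satisfies a self-consistent equation with a favorable sign. We then depart from \cite{Ng} in two ways.
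\begin{enumerate}
\item We replace $PP^T$ by $PP^T+\eta^2$, with $\eta$ tuned to the deviation $t$. This can only increase the distance, and it removes the need for a bound on the least singular value.
\item We take no union bound over rows. Exceptional rows are allowed, and their total weight is bounded in expectation by following each row to the first dyadic scale at which it behaves well.
\end{enumerate}
The outcome is Theorem \ref{thm:key}, a local law with failure probability $e^{-cL}$ on a window containing about $L$ singular values. Induction on the spectral scale goes back to Erd\H os, Schlein and Yau \cite{ESY}, whose failure probability is $e^{-c\sqrt L}$. See \cite{CMS} for local laws without logarithms, and \cite{BK} for the use of monotonicity in $\eta$. For matrices with independent entries, upper bounds on intermediate singular values with failure probability $e^{-cL}$ were proved by a different method in \cite{Wei,FP}. We do not address small ball estimates for $\P(d\le\eps\sqrt m)$ as $\eps\to0$, which depend on arithmetic structure.

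We close with an application to normal vectors.

\begin{corollary}\label{cor:normal}
Assume (G). For all $1\le m\le N$, $1\le i\le N$ and $t>0$,
$$\P\Big(\sup_{\Bv\in H^\perp,\ \|\Bv\|_2=1}|v_i|>20\sqrt{\frac{m+t^2}{N}}\Big)\le2\exp(-ct^2/\Lambda).$$
In particular, for fixed $K$ and $D>0$, the following holds with probability at least $1-N^{-D}$. Every unit vector $\Bv$ orthogonal to $N-1$ rows of $A$ satisfies $\|\Bv\|_\infty=O(\sqrt{\log N/N})$, and if $A$ is invertible then
$$\max_{i,j}|(A^{-1})_{ij}|=O\Big(\frac{\log N}{N}\Big)\|A^{-1}\|_{HS}.$$
\end{corollary}

The corresponding bounds in \cite{Ng} are $\log^{3/2}N/\sqrt N$ and $\log^3N/N$. The order $\sqrt{\log N/N}$ matches the result of Nguyen and Vu \cite{NV} for iid matrices. By rotation invariance it is attained for the GOE.

We write $X\ll Y$ or $X=O(Y)$ for $|X|\le CY$, and $X\asymp Y$ for $X\ll Y\ll X$. The operator and Hilbert--Schmidt norms are $\|\cdot\|_2$ and $\|\cdot\|_{HS}$. To treat both hypotheses at once we put
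$$\eps(L)=\exp(-cL/\Lambda)\ \text{ under (G)},\qquad \eps(L)=1/L\ \text{ under (F)}.$$
The constants $c,C$, including the one in $\eps(L)$, may change from line to line.

\section{Proof of Theorem \ref{thm:main}: main ingredients}

\subsection{Quadratic forms}
Let $\Bx$ have independent coordinates of mean zero and variance one, and let $F$ be a deterministic square matrix. Under (G), the Hanson--Wright inequality of Jeong, Li, Plan and Y\i lmaz \cite[Theorem 1.5]{JLPY} states that
\begin{equation}\label{eq:HW}
\P(|\Bx^TF\Bx-\tr F|\ge u)\le2\exp\Big(-\frac c\Lambda\min\Big(\frac{u^2}{\|F\|_{HS}^2},\frac u{\|F\|_2}\Big)\Big).
\end{equation}
Under (F), expanding the square gives
\begin{equation}\label{eq:var}
\E(\Bx^TF\Bx-\tr F)^2\le(\mu+2)\|F\|_{HS}^2.
\end{equation}
These imply Theorem \ref{thm:indep}, since the event there forces $|\Bx^T\Pi\Bx-q|\ge t\max(t,\sqrt q)$.

\begin{lemma}\label{lem:quad}
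Assume that $\|F\|_2\le1$, $\|F\|_{HS}^2\le h$ and $h\ge\Lambda$.
\begin{enumerate}[(i)]
\item The variable $Y=|\Bx^TF\Bx-\tr F|/h$ satisfies
$$\E Y^2\ll\Lambda/h,\qquad \E[Y^2\one_{Y>1/10}]\ll\eps(h).$$
\item If $F$ is positive semidefinite and $\tr F=h$, then $\P(\Bx^TF\Bx\le h/16)\ll e^{-ch/\Lambda}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under (G), both parts follow from $\P(Y\ge u)\le2\exp(-c\min(u,u^2)h/\Lambda)$. Under (F), part (i) follows from \eqref{eq:var}.

For (ii) under (F) we use a standard symmetrization (compare \cite{FP}). Choose $b=b(\mu)$ so that, for each $j$, the event $|x_j|\le b$ has probability at least $1/2$ and the conditional variance of $x_j$ on it is at least $1/2$. Form $\Bx'$ by resampling each coordinate with $|x_j|\le b$ from this conditional law, keeping the other coordinates. Given the set of resampled indices and the remaining coordinates, $\Bx$ and $\Bx'$ are iid. Hence, with $\Bw=\Bx-\Bx'$, Jensen's inequality and the triangle inequality for $\|F^{1/2}\cdot\|_2$ give
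$$\P(\Bx^TF\Bx\le h/16)^2\le\P(\Bw^TF\Bw\le h/4).$$
The coordinates of $\Bw$ are independent, symmetric and bounded by $2b$, with variances in $[1/2,2]$. So $\E\Bw^TF\Bw\ge h/2$, and \eqref{eq:HW}, applied after normalizing the variances, bounds the right side by $2e^{-ch}$.
\end{proof}

\subsection{Regularization}
Let $B$ consist of the first $p$ rows of $A$, and let $q=N-p$. For $0<L\le p$ set
$$\eta^2=\frac{L(q+L)}p,\qquad R=(BB^T+\eta^2)^{-1},\qquad \Phi=\eta^2(B^TB+\eta^2)^{-1}=I-B^TRB,$$
and
$$s=\tr R,\qquad \ell=\eta^2s,\qquad \tau=\sum_{i\le p}(RB)_{ii},\qquad\sigma=\sqrt{\ell(1+s)}.$$
Thus $\ell$ is a smoothed count of the singular values of $B$ below $\eta$. We will use that $\eta^2\le q+L$, that $\tr\Phi=q+\ell$, and that $\sigma\ge\max(\sqrt\ell,\ell/\eta)$.

For $i\le p$, let $B^{(i)}$ be $B$ without its $i$-th row and $i$-th column. Define $R^{(i)},\Phi^{(i)},\ell^{(i)},\tau^{(i)}$ from $B^{(i)}$, using the same $\eta$. Let $\Bx_i=(a_{ij})_{j\ne i}\in\R^{N-1}$, and let $\Bz_i=J\Bx_i\in\R^{p-1}$ consist of its first $p-1$ coordinates. Then $a_{ii}$, $\Bx_i$ and $B^{(i)}$ are independent. Put
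$$\alpha_i=\eta^2+\Bx_i^T\Phi^{(i)}\Bx_i,\qquad\beta_i=1+\Bz_i^TR^{(i)}\Bz_i,\qquad\gamma_i=a_{ii}-\Bz_i^TR^{(i)}B^{(i)}\Bx_i,$$
and $D_i=\alpha_i\beta_i+\gamma_i^2$. The next lemma is a regularized form of identities in \cite[Sections 2 and 3]{Ng}.

\begin{lemma}\label{lem:schur}
For $i\le p$ we have
\begin{equation}\label{eq:schur}
R_{ii}=\frac{\beta_i}{D_i},\qquad(RB)_{ii}=\frac{\gamma_i}{D_i},\qquad\Phi_{ii}=\frac{\alpha_i}{D_i},
\end{equation}
and
\begin{equation}\label{eq:minor}
|\ell-\ell^{(i)}|\le4,\qquad|\tau-\tau^{(i)}|\le4/\eta.
\end{equation}
\end{lemma}

\begin{proof}
Direct multiplication shows that
$$\CH=\begin{pmatrix}\eta I_p&B\\-B^T&\eta I_N\end{pmatrix}\quad\text{has inverse}\quad\CH^{-1}=\begin{pmatrix}\eta R&-RB\\B^TR&\Phi/\eta\end{pmatrix}.$$
Deleting the indices $i$ and $p+i$ from $\CH$ leaves the analogous matrix $\CH^{(i)}$ built from $B^{(i)}$. The Schur complement on these two indices is
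$$\begin{pmatrix}\eta&a_{ii}\\-a_{ii}&\eta\end{pmatrix}-\begin{pmatrix}0&\Bx_i^T\\-\Bz_i^T&0\end{pmatrix}(\CH^{(i)})^{-1}\begin{pmatrix}0&\Bz_i\\-\Bx_i&0\end{pmatrix}=\begin{pmatrix}\alpha_i/\eta&\gamma_i\\-\gamma_i&\eta\beta_i\end{pmatrix}.$$
Its inverse is the corresponding $2\times2$ block of $\CH^{-1}$, which gives \eqref{eq:schur}.

Since $\CH-\eta$ is skew-symmetric, $\|\CH^{-1}\|_2\le1/\eta$, and the same holds for $\CH^{(i)}$. By the block inversion formula, $\CH^{-1}$ differs from $(\CH^{(i)})^{-1}$, padded with zeros, by a matrix of rank at most two. The difference therefore has trace norm at most $4/\eta$, and \eqref{eq:minor} follows.
\end{proof}

We measure the fluctuation of row $i$ by
$$\Theta_i=\max\Big\{\frac{|\alpha_i-\eta^2-q-\ell|}{q+\ell},\ \frac{|\beta_i-1-s|}s,\ \frac{|\gamma_i+\tau|}\sigma\Big\}.$$
We call $i$ \emph{good} if $\Theta_i\le1/2$, and \emph{bad} otherwise. A good index has $\beta_i\ge(1+s)/2$. Therefore
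\begin{equation}\label{eq:good}
\text{if $i$ is good and $|\tau|\le\sigma/2$, then $|\gamma_i|\le\sigma$ and $\gamma_i^2/\beta_i\le2\ell$.}
\end{equation}

\begin{theorem}[Local estimate]\label{thm:key}
Let $L_0=1000\Lambda$ and $L_0\le L\le p$. There is an event $\CG=\CG(L)$, determined by $B$, of probability $1-O(\eps(L))$, on which
\begin{equation}\label{eq:key}
L/10\le\ell\le3L\qquad\text{and}\qquad|\tau|\le\sigma/2.
\end{equation}
Moreover, for every $i\le p$,
\begin{equation}\label{eq:key2}
\P(\CG\cap\{i\text{ is bad}\})\ll\eps(L),\qquad\E[\one_\CG\Theta_i^2]\ll\frac\Lambda L,\qquad\E\Big[\one_\CG\frac{|\tau|}\sigma\Big]\ll\sqrt{\frac\Lambda L}.
\end{equation}
\end{theorem}

We prove this in Section \ref{sec:key}. First we deduce the main results from it.

\begin{proof}[Proof of Theorem \ref{thm:dec}]
Take $p=n+1$ and $q=m-1$, so that $P=B^{(1)}$ and $\Bx=\Bx_1$. Deleting a coordinate cannot increase a distance. Hence $d$ is at least the distance from $\Bx$ to the row space of $P$, which is at least $\|\Pi\Bx\|_2$. So $\Delta\ge0$.

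After adjusting constants, it suffices to show that
\begin{equation}\label{eq:goal}
\P(\Delta>14L)\ll\eps(L)\qquad\text{for all }L\ge L_0.
\end{equation}

Suppose first that $L>p$. Since $d\le\|\row_1\|_2$, we have $\Delta\le a_{11}^2+\Bx^T(I-\Pi)\Bx$, and $I-\Pi$ is a projection of rank $n\le L$. By Lemma \ref{lem:quad} with $h=L$ and the tail bound for $a_{11}$, this is at most $3L$ with probability $1-O(\eps(L))$.

Now suppose that $L\le p$. We have
$$\alpha_1+\frac{\gamma_1^2}{\beta_1}=\frac1{R_{11}}=\min_{\Bv\in\R^p,\ v_1=1}\big(\|B^T\Bv\|_2^2+\eta^2\|\Bv\|_2^2\big)\ge d^2+\eta^2.$$
Consequently
$$\Delta\le\Bx^TF\Bx+\gamma_1^2/\beta_1,\qquad F=\Phi^{(1)}-\Pi.$$
The matrix $\Phi^{(1)}$ is the identity on $\ker P$. So $F$ is positive semidefinite, $\|F\|_2\le1$, and $\tr F=\ell^{(1)}$.

By Theorem \ref{thm:key}, with probability $1-O(\eps(L))$ the event $\CG$ holds and the index $1$ is good. Then $\gamma_1^2/\beta_1\le6L$ by \eqref{eq:good}, and $\ell^{(1)}\le4L$ by \eqref{eq:minor}. Conditionally on any $P$ with $\ell^{(1)}\le4L$, Lemma \ref{lem:quad} with $h=4L$ gives $\Bx^TF\Bx\le8L$ with probability $1-O(\eps(L))$. This proves \eqref{eq:goal}.
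\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:dec},
$$|d-\sqrt m|\le\big|\|\Pi\Bx\|_2-\sqrt{m-1}\big|+\sqrt\Delta+1.$$
For $t\ge3$, apply Theorem \ref{thm:indep}, conditionally on $P$, to the first term and Theorem \ref{thm:dec} to the second. Adjusting the constants restores the prefactor $2$ and covers $t<3$.
\end{proof}

\section{Proof of Theorem \ref{thm:key}}\label{sec:key}

Throughout this section $L_0\le L\le p$, and we display the dependence on $L$ when several scales are involved. Define the weights
$$W_i=1+\frac{q+L}{\alpha_i}+\frac p{\alpha_i\beta_i},\qquad Z=\frac1p\sum_{i\text{ bad}}W_i\Theta_i,$$
and the events
$$\CA(L)=\{\ell(L)\ge L/20\},\qquad\Omega(L)=\bigcap_{j\ge0:\ 2^jL\le p}\CA(2^jL),$$
$$\CG(L)=\Omega(L)\cap\{Z(L)\le1/4\}.$$

We have $\eta(L)\le\eta(2L)\le2\eta(L)$. For $\lambda\ge0$, doubling $L$ therefore multiplies $\eta^2/(\lambda+\eta^2)$ by at most $4$, and decreases $1/(\lambda+\eta^2)$. It follows that $\alpha_i(L)\ge\alpha_i(2L)/4$ and $\beta_i(L)\ge\beta_i(2L)$, and that
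\begin{equation}\label{eq:mono}
\ell(L)\ge\ell(2L)/4,\qquad W_i(L)\le4W_i(2L).
\end{equation}

\subsection{Treatment of a single row}

\begin{lemma}\label{lem:row}
For each $i\le p$,
\begin{equation}\label{eq:theta}
\E[\one_\CA\Theta_i^2]\ll\Lambda/L,\qquad\E[\one_\CA\Theta_i^2\one_{i\text{ bad}}]\ll\eps(L).
\end{equation}
Moreover, outside an event of probability $O(e^{-cL/\Lambda})$, the event $\CA$ implies
\begin{equation}\label{eq:lower}
\alpha_i\ge\frac{q+L}{400},\qquad\beta_i\ge1+\frac p{400(q+L)},
\end{equation}
and hence $W_i\le C_1:=1+400+400^2$.
\end{lemma}

\begin{proof}
On $\CA$ we have $L/25\le\ell^{(i)}\le2\ell$ by \eqref{eq:minor}. Condition on any $B^{(i)}$ with $\ell^{(i)}\ge L/25$, and consider
$$F_1=\Phi^{(i)},\qquad F_2=\eta^2J^TR^{(i)}J,\qquad F_3=\eta J^TR^{(i)}B^{(i)}.$$
Their traces are $q+\ell^{(i)}$, $\ell^{(i)}$ and $\eta\tau^{(i)}$. By the singular value decomposition of $B^{(i)}$, they have operator norm at most $1$ and satisfy $\|F_k\|_{HS}^2\le h_k$, where $h_1=q+\ell^{(i)}$ and $h_2=h_3=\ell^{(i)}$.

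Put $Y_k=|\Bx_i^TF_k\Bx_i-\tr F_k|/h_k$ for $k\le3$, and $Y_4=3|a_{ii}|/\sqrt L$. Conditionally on $B^{(i)}$, each of the four satisfies
$$\E Y_k^2\ll\Lambda/L,\qquad\E[Y_k^2\one_{Y_k>1/10}]\ll\eps(L).$$
This is Lemma \ref{lem:quad}(i) for $k\le3$, and follows directly from (G) or (F) for $k=4$.

By \eqref{eq:minor} and $\sigma\ge\max(\sqrt\ell,\ell/\eta)$, on $\CA$ the three ratios defining $\Theta_i$ are at most
$$2Y_1+4/\ell,\qquad2Y_2+4/\ell,\qquad2Y_3+2Y_4+4/\ell.$$
Thus $\Theta_i\le4Y+80/L$, where $Y=\max_kY_k$. Since $80/L\le0.08$, a bad index has $Y>1/10$ and $\Theta_i\le5Y$. This proves \eqref{eq:theta}.

Finally, \eqref{eq:lower} follows from Lemma \ref{lem:quad}(ii) applied to $F_1$ and $F_2$, because $L/\eta^2=p/(q+L)$.
\end{proof}

\subsection{Treatment of the bad rows}

\begin{lemma}\label{lem:weights}
For each $i\le p$,
$$\E[\one_\Omega W_i\Theta_i]\ll\sqrt{\Lambda/L},\qquad\E[\one_\Omega W_i\Theta_i\one_{i\text{ bad}}]\ll\eps(L).$$
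In particular $\E[\one_\Omega Z]\ll\eps(L)$.
\end{lemma}

\begin{proof}
Let $k$ be such that $L'=2^kL\in(p/2,p]$. At this scale $\alpha_i\ge\eta^2\ge(q+L')/2\ge p/4$ and $\beta_i\ge1$. So $W_i(L')\le7\le C_1$ deterministically.

If $W_i(L)>C_1$, let $j<k$ be the largest index with $W_i(2^jL)>C_1$. Then $W_i(L)\le4^{j+1}C_1$ by \eqref{eq:mono}. Lemma \ref{lem:row} at the scales $2^jL$ now gives
\begin{align*}
\E[\one_\Omega W_i^2\one_{W_i>C_1}]&\le C_1^2\sum_{0\le j<k}16^{j+1}\,\P\big(\CA(2^jL)\cap\{W_i(2^jL)>C_1\}\big)\\
&\ll\sum_{j\ge0}16^je^{-c2^jL/\Lambda}\ll e^{-cL/\Lambda}.
\end{align*}
In particular $\E[\one_\Omega W_i^2]\ll1$, and the first claim follows from \eqref{eq:theta} and Cauchy--Schwarz. For the second, a bad index has $\Theta_i\le2\Theta_i^2$, so
$$\E[\one_\Omega W_i\Theta_i\one_{i\text{ bad}}]\le2C_1\E[\one_\CA\Theta_i^2\one_{i\text{ bad}}]+\big(\E[\one_\Omega W_i^2\one_{W_i>C_1}]\,\E[\one_\CA\Theta_i^2]\big)^{1/2}.$$
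Both terms are $O(\eps(L))$.
\end{proof}

\subsection{The self-consistent equations}

\begin{lemma}\label{lem:det}
If $Z\le1/4$, then \eqref{eq:key} holds.
\end{lemma}

\begin{proof}
By \eqref{eq:schur}, $\tau=\sum_i\gamma_i/D_i$. We rewrite this as
\begin{equation}\label{eq:tau}
\tau\Big(1+\sum_{i\le p}\frac1{D_i}\Big)=\sum_{i\le p}\frac{\gamma_i+\tau}{D_i}.
\end{equation}
The good indices contribute at most $\frac\sigma2\sum_i1/D_i$ to the absolute value of the right side. Since $1/D_i\le W_i/p$, the bad ones contribute at most $\sigma Z\le\sigma/4$. Hence $|\tau|\le\sigma/2$.

Next, $\sum_{i\text{ bad}}W_i\le2pZ\le p/2$. As $W_i\ge1$, at least $p/2$ indices are good. Also, by \eqref{eq:schur},
$$\ell=\eta^2\sum_{i\le p}R_{ii}=\frac Lp\sum_{i\le p}\frac{q+L}{\alpha_i+\gamma_i^2/\beta_i}.$$
If $\ell\le L$, then by \eqref{eq:good} each good index has
$$\alpha_i+\gamma_i^2/\beta_i\le\eta^2+\tfrac32(q+\ell)+2\ell\le5(q+L),$$
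and so $\ell\ge L/10$. If $\ell\ge L$, each good index has $\alpha_i\ge(q+L)/2$, and so
$$\ell\le2L+\frac Lp\sum_{i\text{ bad}}W_i\le3L.\qedhere$$
\end{proof}

\subsection{Conclusion of the proof}
By Lemma \ref{lem:weights} and Markov's inequality,
\begin{equation}\label{eq:step}
\P(\CG(L)^c)\le\P(\Omega(L)^c)+O(\eps(L)).
\end{equation}

Suppose that $p/2<L\le p$, so that $\Omega(L)=\CA(L)$ and $N\le2(q+L)$. By Lemma \ref{lem:quad} with $F=I$ and $h=N$, and the tail bound for $a_{ii}$, we have $\P(\|\row_i\|_2^2>2N)\ll\eps(L)$. By Markov's inequality, with probability $1-O(\eps(L))$ at least $p/2$ rows of $B$ have $\|\row_i\|_2^2\le2N$. For such a row,
$$R_{ii}\ge\frac1{\eta^2+\|\row_i\|_2^2}\ge\frac1{5(q+L)}.$$
Hence $\ell\ge L/10$, and so $\P(\Omega(L)^c)\ll\eps(L)$.

Suppose instead that $2L\le p$. On $\CG(2L)$, Lemma \ref{lem:det} and \eqref{eq:mono} give $\ell(L)\ge\ell(2L)/4\ge L/20$. Thus $\CG(2L)\subset\Omega(L)$.

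Iterating \eqref{eq:step} therefore yields
$$\P(\CG(L)^c)\ll\sum_{j\ge0}\eps(2^jL)\ll\eps(L).$$
On $\CG(L)$ the bounds \eqref{eq:key} hold by Lemma \ref{lem:det}. The first two estimates in \eqref{eq:key2} follow from \eqref{eq:theta}. The third follows from Lemma \ref{lem:weights}, since \eqref{eq:tau} gives $|\tau|/\sigma\le p^{-1}\sum_iW_i\Theta_i$. This proves Theorem \ref{thm:key}. \qed

\section{Application: proof of Corollary \ref{cor:normal}}

We extend the definition of $\beta_i$ to $p<i\le N$. Let $\Bz_i$ be the $i$-th column of $B$, and let $B^{(i)}$ be $B$ without this column. These are independent. Put $\beta_i=1+\Bz_i^TR^{(i)}\Bz_i$. The Sherman--Morrison formula gives
$$\Phi_{ii}=1-\Bz_i^TR\Bz_i=1/\beta_i,\qquad0\le\ell^{(i)}-\ell\le1.$$
So the estimates for $\beta_i$ in the proof of Lemma \ref{lem:row} apply to these indices as well. For $i\le p$ we have $\Phi_{ii}\le1/\beta_i$ by \eqref{eq:schur}. The bound on $\beta_i$ in \eqref{eq:lower} implies $\beta_i\ge N/(400(q+L))$. Hence, for all $i\le N$ and $L_0\le L\le p$,
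\begin{gather}
\P\big(\CG\cap\{\Phi_{ii}>400(q+L)/N\}\big)\ll e^{-cL/\Lambda},\label{eq:deloc}\\
\E\big[\one_\CG(\beta_i-1-s)^2/s^2\big]\ll\Lambda/L.\label{eq:beta}
\end{gather}

Permute the indices so that $H$ is the row space of $B$, with $p=n$ and $q=m$. Since $\Phi$ dominates the projection onto $\ker B=H^\perp$, every unit vector $\Bv\in H^\perp$ has $v_i^2\le\Phi_{ii}$. For $L_0\le t^2\le n$, the first claim of the corollary follows from \eqref{eq:deloc} and Theorem \ref{thm:key} with $L=t^2$. For $t^2>n$ the event in question is empty. The range $t^2<L_0$ and the prefactor are handled by adjusting $c$.

Now take $m=1$ and $t$ a large multiple of $\sqrt{\log N}$. A union bound over $i$ and over the omitted row gives $\|\Bv\|_\infty\le\delta=O(\sqrt{\log N/N})$ for all unit normals. The last claim follows as in \cite{Ng}. Each column of $A^{-1}$ is orthogonal to $N-1$ rows of $A$, so $|(A^{-1})_{ij}|\le\delta\|A^{-1}\Be_j\|_2$. By symmetry,
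$$\|A^{-1}\Be_j\|_2^2=\sum_k(A^{-1})_{jk}^2\le\delta^2\|A^{-1}\|_{HS}^2.$$
Thus $|(A^{-1})_{ij}|\le\delta^2\|A^{-1}\|_{HS}$. \qed

\section{Proof of Theorem \ref{thm:limit}}

In this section constants may depend on $\xi$, and in part (ii) also on $m$.

\subsection{Growing codimension}
Let $q=m-1$. By Theorem \ref{thm:dec} it suffices to study $S=(\Bx^T\Pi\Bx-q)/\sqrt q$.

\smallskip\noindent\textbf{Step 1: the diagonal of $\Pi$.} We claim that
\begin{equation}\label{eq:diag}
\frac1q\sum_i\Pi_{ii}^2\to\rho\qquad\text{in probability}.
\end{equation}
For $\rho=1$ this follows from $q^2/N\le\sum_i\Pi_{ii}^2\le q$.

Let $\rho<1$. The matrix $P$ consists of the first $n$ rows of a Wigner matrix of size $N-1$. We apply the preceding sections with $B=P$ and $L=\sqrt N$. Then $\CG$ has probability $1-o(1)$, and $\Phi-\Pi$ is positive semidefinite with trace $\ell$.

If $\rho=0$, then \eqref{eq:deloc} and a union bound give $\max_i\Pi_{ii}\to0$ in probability. This implies \eqref{eq:diag}, as $\sum_i\Pi_{ii}=q$.

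If $0<\rho<1$, then on $\CG$ each good $i\le p$ has
$$\Phi_{ii}^{-1}=\beta_i+\gamma_i^2/\alpha_i,\qquad\gamma_i^2/\alpha_i\le2\sigma^2/q=o(1+s).$$
For $i>p$ we have $\Phi_{ii}^{-1}=\beta_i$. By \eqref{eq:key2} and \eqref{eq:beta}, it follows that $(1+s)\Phi_{ii}\to1$ in probability, uniformly in $i$. Both $\Phi_{ii}$ and $(1+s)^{-1}$ lie in $[0,1]$, and $\sum_i|\Phi_{ii}-\Pi_{ii}|=\ell=o(N)$ on $\CG$. Hence
$$\frac1N\sum_i\big|\Pi_{ii}-(1+s)^{-1}\big|\to0\qquad\text{in probability}.$$
Since $\sum_i\Pi_{ii}=q$, this forces $(1+s)^{-1}\to\rho$, and \eqref{eq:diag} follows.

\smallskip\noindent\textbf{Step 2: Lindeberg replacement.} By conditioning on $P$ and passing to subsequences, we may assume that $\Pi$ is deterministic and satisfies \eqref{eq:diag}. With $h_i=x_i^2-1$,
$$S=q^{-1/2}\Big(\sum_i\Pi_{ii}h_i+\sum_{i\ne j}\Pi_{ij}x_ix_j\Big).$$
Replace the pairs $(x_i,h_i)$, one at a time, by independent centered Gaussian pairs with the same covariance. At step $i$, the pair enters only through the summand
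$$u_i=q^{-1/2}(\Pi_{ii}h_i+2\zeta_ix_i),\qquad\zeta_i=\sum_{j\ne i}\Pi_{ij}x_j.$$
Here $\E|\zeta_i|^3\ll\Pi_{ii}^{3/2}$, because $\sum_j\Pi_{ij}^2=\Pi_{ii}$. For fixed $t$, Taylor's formula bounds the total change in $\E e^{\ii tS}$ by a constant times
$$\sum_i\E\min(u_i^2,|u_i|^3)\ll\E\big[h_1^2\min(1,|h_1|/\sqrt q)\big]+q^{-1/2}=o(1),$$
where both versions of the pairs are counted.

After the replacement, $S$ is a centered polynomial of degree at most two in Gaussian variables. Its variance is
$$\frac1q\Big((\mu_4-1)\sum_i\Pi_{ii}^2+2\sum_{i\ne j}\Pi_{ij}^2\Big)\to2+(\mu_4-3)\rho.$$
Diagonalizing, $S=\sum_k(\lambda_k(g_k^2-1)+b_kg_k)$ with independent standard Gaussians $g_k$ and $|\lambda_k|\le q^{-1/2}$. Therefore
$$\log\E e^{\ii tS}=\sum_k\Big(-\ii t\lambda_k-\tfrac12\log(1-2\ii t\lambda_k)-\frac{t^2b_k^2}{2(1-2\ii t\lambda_k)}\Big)=-\frac{t^2}2\Var S+o(1).$$
This proves (i).

\subsection{Fixed codimension}
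We use fixed energy universality, due to Bourgade, Erd\H os, Yau and Yin \cite[Theorem 2.2]{BEYY}, in the following form. Let $\lambda_j$ be the eigenvalues of an $n\times n$ symmetric matrix whose entries on and above the diagonal are iid copies of a subgaussian variable of mean zero and variance one. Then $\{\sqrt n\lambda_j\}$ converges in distribution to the $\mathrm{Sine}_1$ point process $\{y_j\}$ of intensity $1/\pi$. For the GOE, normalized to have off-diagonal variance one, the same convergence is classical \cite{For}.

Attach independent standard Gaussian vectors $\Bg_j\in\R^m$ to the points $y_j$. For $f$ continuous on $\R\setminus\{0\}$ with $f(y)=O(y^{-2})$ at infinity, put
$$S(f)=\sum_jf(y_j)\Bg_j\Bg_j^T,\qquad V=S(y^{-2}).$$
Almost surely these sums converge absolutely and $V$ is positive definite.

\begin{lemma}\label{lem:soft}
For each $n$, let $(y_j^n,\Bg_j^n)_j$ be a finite random family in $\R\times\R^m$, with the $y^n_j$ measurable with respect to a $\sigma$-algebra $\mathcal F_n$. Suppose that:
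\begin{enumerate}[(a)]
\item $\{y_j^n\}$ converges in distribution to $\{y_j\}$;
\item $\sum_{|y_j^n|>r}(y_j^n)^{-2}\to0$ in probability as $n\to\infty$ and then $r\to\infty$;
\item $\E[\Bg^n_j(\Bg^n_j)^T\mid\mathcal F_n]=I$, and for each $k$ the conditional law of the vectors attached to the $k$ points nearest $0$ converges in probability to that of $k$ independent standard Gaussian vectors.
\end{enumerate}
Then $S_n(f)=\sum_jf(y_j^n)\Bg_j^n(\Bg_j^n)^T$ converges in distribution to $S(f)$, jointly for finitely many $f$.
\end{lemma}

\begin{proof}
The limit process has no point at $0$. So for $f$ of bounded support the claim follows from (a) and (c). The terms with $|y_j^n|>r$ have conditional expected norm $O(\sum_{|y_j^n|>r}(y_j^n)^{-2})$, which is negligible by (b). The same bound applies to the limit.
\end{proof}

\noindent\textbf{Step 1: universality.} In this step $A$ is either as in Theorem \ref{thm:limit}(ii) or a GOE matrix. Permute the indices $2,\dots,N$ so that $H$ is spanned by the last $n$ rows, and write
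$$A=\begin{pmatrix}A_0&X^T\\X&M\end{pmatrix},$$
with $M$ of size $n\times n$. Let $\lambda_j,\Bu_j$ be the eigenvalues and orthonormal eigenvectors of $M$. Put $y_j^n=\sqrt n\lambda_j$ and $\Bg_j^n=X^T\Bu_j$, and let $\mathcal F_n$ be generated by $M$.

Condition (a) holds by universality. In particular $M$ is invertible with probability $1-o(1)$. In that case $H^\perp=\{(\Bv,-M^{-1}X\Bv):\Bv\in\R^m\}$. Maximizing $\langle\row_1,\cdot\rangle^2$ over the unit vectors of $H^\perp$ gives
\begin{equation}\label{eq:UV}
d^2=\Be_1^T\big(U_n-n^{-1/2}A_0\big)\big(V_n+n^{-1}I\big)^{-1}\big(U_n-n^{-1/2}A_0\big)\Be_1,
\end{equation}
where
$$U_n=n^{-1/2}X^TM^{-1}X,\qquad V_n=n^{-1}X^TM^{-2}X=S_n(y^{-2}).$$

Apply Theorem \ref{thm:key} to $B=M$, so that $q=0$ and $\eta=L/\sqrt n$. On $\CG(L)$,
\begin{equation}\label{eq:tail}
\sum_j\frac1{(y_j^n)^2+L^2}=\frac\ell{L^2}\le\frac3L,
\end{equation}
which gives (b).

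Next take $L=\sqrt n$, so that $\eta=1$. By \eqref{eq:deloc}, with probability $1-o(1)$ every $\Bu_j$ with $|\lambda_j|\le1$ satisfies
$$\|\Bu_j\|_\infty^2\le2\max_i\Phi_{ii}\le800/\sqrt n.$$
Since $X$ is independent of $M$, the multivariate Lindeberg central limit theorem gives (c).

The sum defining $U_n$ does not converge absolutely in the limit, so we split it. For fixed $L\ge L_0$ write
$$\frac1y=f_L(y)+\frac y{y^2+L^2},\qquad f_L(y)=\frac{L^2}{y(y^2+L^2)}.$$
Then $U_n-S_n(f_L)=X^TFX$, where $F=n^{-1/2}M(M^2+\eta^2)^{-1}$. Given $M$, this matrix has mean $(\tr F)I=n^{-1/2}\tau I$, and its entries have variance $O(\|F\|_{HS}^2)$. On $\CG(L)$ we have $\|F\|_{HS}^2\le3/L$ by \eqref{eq:tail}, and $\sigma^2=\ell+\ell^2/\eta^2\le12n$. So \eqref{eq:key2} gives
$$\E\big[\one_{\CG(L)}\|U_n-S_n(f_L)\|_2\big]\ll L^{-1/2},$$
where we restrict throughout to invertible $M$.

By Lemma \ref{lem:soft}, for large $n$ the law of $(U_n,V_n)$ is thus within Prokhorov distance $O(L^{-1/4})$ of the law of $(S(f_L),V)$. As $L$ is arbitrary, $(U_n,V_n)$ converges in distribution, and the limit is the same for all the ensembles considered. By \eqref{eq:UV}, the same is true of $d^2$.

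\smallskip\noindent\textbf{Step 2: the GOE.} Let $A$ be a GOE matrix, and let $[\,\cdot\,]_m$ denote the upper left $m\times m$ block. Here $H^\perp=A^{-1}(\R^m\times\{0\})$, so
$$d^2=\sup_{\Bw\in\R^m\setminus\{0\}}\frac{w_1^2}{\Bw^T[A^{-2}]_m\Bw}=\big([A^{-2}]_m^{-1}\big)_{11}.$$
Let $y_j^N$ be $\sqrt N$ times the eigenvalues of $A$, and let $\Bg_j^N$ be $\sqrt N$ times the first $m$ coordinates of the corresponding eigenvectors. Then $[A^{-2}]_m=S_N(y^{-2})$.

Conditions (a) and (b) hold as before. The eigenvector matrix is Haar orthogonal and independent of the eigenvalues, and any fixed block of it is asymptotically Gaussian after scaling by $\sqrt N$. So (c) holds with $\mathcal F_N$ generated by the eigenvalues. Hence $d^2$ converges in distribution to $(V^{-1})_{11}$. Part (ii) now follows from the next lemma, which is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:law}
The variable $(V^{-1})_{11}$ is distributed as the product of a $\chi^2_{2m+1}$ variable and an independent $\mathrm{Beta}(m/2,m/2)$ variable.
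\end{lemma}

\appendix

\section{Proof of Lemma \ref{lem:law}}\label{app}

The Wishart matrix below is the one that Brouwer, Frahm and Beenakker \cite{BFB} found for inverse delay times in chaotic scattering. The use of the Cauchy ensemble in that setting is due to Brouwer \cite{Br}. We include a full derivation.

Let $G$ be a real symmetric $N\times N$ matrix with density proportional to
$$\det(I+G^2)^{-(N+1)/2}=|\det(G+\ii)|^{-(N+1)}.$$
Its eigenvector matrix is Haar orthogonal and independent of its eigenvalues. Write the eigenvalues as $\cot(\theta_j/2)$ with $\theta_j\in(-\pi,\pi)$. A change of variables shows that the $\theta_j$ have joint density proportional to $\prod_{j<k}|e^{\ii\theta_j}-e^{\ii\theta_k}|$. Hence $(G-\ii)(G+\ii)^{-1}$ belongs to the circular orthogonal ensemble. That is, it has the law of $\mathcal U\mathcal U^T$ with $\mathcal U$ Haar unitary \cite{For}.

The points $y_j^N=N\tan(\theta_j/2)$ converge to the $\mathrm{Sine}_1$ process of intensity $1/\pi$ \cite{For}. Their intensity is $\pi^{-1}(1+y^2/N^2)^{-1}\le1/\pi$, which gives (b). So Lemma \ref{lem:soft} applies as in Step 2, and $N^{-1}[G^2]_m$ converges in distribution to $V$.

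We now compute this limit directly. With $n=N-m$, write
$$G=\begin{pmatrix}\Gamma&Y^T\\Y&G'\end{pmatrix},\qquad Y=\Xi\,(I+\Gamma^2)^{1/2},$$
where $\Gamma$ is $m\times m$ and $\Xi$ is $n\times m$. Since $(\Gamma+\ii)^{-1}=(\Gamma-\ii)(I+\Gamma^2)^{-1}$, the Schur complement formula gives
$$\det(G+\ii)=\det(\Gamma+\ii)\det(G'-\Xi\Gamma\Xi^T+\ii Q),\qquad Q=I+\Xi\Xi^T.$$
Substitute $G'=\Xi\Gamma\Xi^T+Q^{1/2}G''Q^{1/2}$, with Jacobian $(\det Q)^{(n+1)/2}$, and integrate out $G''$. The substitution for $Y$ has Jacobian $\det(I+\Gamma^2)^{n/2}$. So $(\Gamma,\Xi)$ has density proportional to
$$\det(I+\Gamma^2)^{-(m+1)/2}\,\det(I+\Xi^T\Xi)^{-(n+2m+1)/2}.$$
Thus $\Gamma$ belongs to the Cauchy ensemble of size $m$ and is independent of $\Xi$.

Let $\mathcal W$ be an $m\times m$ standard Wishart matrix with $2m+1$ degrees of freedom, independent of $\Gamma$. Its density is proportional to $(\det\mathcal W)^{m/2}e^{-\tr\mathcal W/2}$. Given $\mathcal W$, draw $n$ independent centered Gaussian rows with covariance $\mathcal W^{-1}$. Integrating out $\mathcal W$ shows that the resulting matrix has exactly the density of $\Xi$. By the law of large numbers, $\Xi^T\Xi/N$ converges in distribution to $\mathcal W^{-1}$. Since $[G^2]_m=\Gamma^2+Y^TY$, we conclude that
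$$V^{-1}\ \overset{\text{law}}=\ (I+\Gamma^2)^{-1/2}\,\mathcal W\,(I+\Gamma^2)^{-1/2}.$$

For a fixed vector $\Bv\ne0$, the ratio $\Bv^T\mathcal W\Bv/\|\Bv\|_2^2$ is $\chi^2_{2m+1}$. So $(V^{-1})_{11}$ is distributed as a $\chi^2_{2m+1}$ variable times an independent copy of $((I+\Gamma^2)^{-1})_{11}$. Finally,
$$(I+\Gamma^2)^{-1}=\tfrac12\big(I-\operatorname{Re}\,(\Gamma-\ii)(\Gamma+\ii)^{-1}\big).$$
With $\mathcal U$ Haar unitary of size $m$, the $(1,1)$ entry therefore has the law of
$$\tfrac12\Big(1-\operatorname{Re}\sum_{k\le m}\mathcal U_{1k}^2\Big)=\sum_{k\le m}(\operatorname{Im}\mathcal U_{1k})^2.$$
This is the sum of the squares of $m$ coordinates of a uniform point on the unit sphere of $\R^{2m}$, which is $\mathrm{Beta}(m/2,m/2)$. \qed

\end{document}
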